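\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Triangulations, Foldings and Geodesics]
{Triangle-Free Triangulations, Foldings and Antipodal Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics between arbitrary antipodes in the flip graph of colored
triangle-free triangulations of a regular polygon are studied by means
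of height functions. It is shown that:
(1) such a geodesic flips every diagonal if and only if its ends are the
two colorings of one triangulation, and the number of missed diagonals is
determined in all other cases;
(2) the number of geodesics between the two colorings increases strictly
with the set of pairs of parallel chords, so that the known product
formula for the star is the exact minimum, and the maximum is attained
exactly at zigzags;
(3) the number of geodesics between any two antipodes is an explicit sum
of products of Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}

Adin, Firer and Roichman~\cite{AFR} found that the distance between
antipodes in the flip graph of colored triangle-free triangulations of an
$n$-gon equals the number of diagonals. This led Richard Stanley to
conjecture that a geodesic joining two antipodes flips every diagonal.
Adin and Roichman~\cite{AR} proved the conjecture when the antipodes are
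the two colorings of one triangulation. When this triangulation is a star
they also encoded the geodesics by truncated shifted tableaux, which were
then counted by Panova~\cite{Panova} and by Adin, King and
Roichman~\cite{AKR}. To our knowledge, these have remained the best
results on both questions.

\medskip

In this paper both questions are answered for all pairs of antipodes.
The number of diagonals missed by a geodesic is computed
(Theorem~\ref{t.defect}). It follows that Stanley's conjecture holds for
the pairs treated in~\cite{AR} and for no others. The number of geodesics
is given in Theorem~\ref{t.formula}.

\medskip

Our main result compares these numbers: adding parallel pairs of chords
strictly increases the number of geodesics between the two colorings
(Theorem~\ref{t.mono}). The count of~\cite{AR, Panova, AKR} thus becomes
the equality case of a lower bound which holds for every triangulation,
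and the zigzags are the only maximizers. The lower bound is extended to
further antipodes in Theorem~\ref{t.middle}, and the growth rate of the
maximum is found in Theorem~\ref{t.growth}. An application to Cambrian
lattices is given in Corollary~\ref{c.cambrian}.

\medskip

The proof of the main result superimposes two geodesics and folds the
difference of their height functions. Superposition and reorientation of
path families is an established method; see Skandera~\cite{Sk}, Rhoades
and Skandera~\cite{RS} and Lam and Pylyavskyy~\cite{LP2}. The non-strict
inequality which we obtain in this way (Proposition~\ref{p.fold}) is an
instance of $L$-log-concavity in the sense of Speyer~\cite{Sp}, and its
simplest case is cell transfer~\cite{LP1}. A direct proof is given, since
the equality cases and Theorem~\ref{t.middle} require a term-by-term
version. The enumeration follows the method of Cheong's
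Vafa--Intriligator formula for the Lagrangian Grassmannian~\cite{Ch}.

\section{Triangle-Free Triangulations}

This section collects the definitions and results needed
from~\cite{AFR, AR}.

\subsection{Basic Concepts}\ \\

Throughout the paper $n\ge 5$,
$$
m:=n-3 \qquad\text{and}\qquad N:=nm/2 .
$$
Let $P_n$ be a regular $n$-gon, with vertices indexed cyclically by
$\bbz_n$. It has $N$ diagonals. The $m$ diagonals used by a triangulation
are its {\em chords}. A triangulation is {\em triangle-free} if none of
its triangles is bounded by three chords. Its triangles then form a strip,
and a {\em coloring} labels the chords $0,\dots,m-1$ in order along this
strip, starting at either end. Let $CTFT(n)$ be the set of colored
triangle-free triangulations.

A {\em flip} erases a chord and inserts, with the same label, the other
diagonal of the resulting quadrangle. The erased chord is said to be
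{\em flipped}.

\begin{defn}
The {\em flip graph} $\Gamma_n$ has vertex set $CTFT(n)$, with an edge for
each flip between two of its elements. Two vertices are {\em antipodes} if
their distance equals the diameter. The number of geodesics from $T$ to
$S$ is denoted $g(T,S)$.
\end{defn}

Let $T^R$ be $T$ with its other coloring. For even $n$ let $T^H$ be the
image of $T$ under a half-turn of $P_n$. Call $T$ a {\em star} if all its
chords have a common vertex, and a {\em zigzag} if no three consecutive
chords have one. Let $T_0$ be the star whose chord labeled $i$ is
$[0,i+2]$.

\subsection{Known Results}

\begin{theorem}\cite[Section 5]{AFR}
The graph $\Gamma_n$ has diameter $N$. Both $T^R$ and, for even $n$,
$T^H$ are antipodes of $T$.
\end{theorem}

\begin{theorem}\cite{AR}
A geodesic from $T$ to $T^R$ flips each diagonal once.
\end{theorem}

\begin{theorem}\label{t.dn}\cite{AR, Panova, AKR}
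For $n\ge 6$, the number $d_n:=g(T_0,T_0^R)$ is
$$
d_n=\frac{N!\cdot 8(2n-9)}{(4n-15)!\,(n-3)}
\prod_{i=0}^{n-7}\frac{i!}{(2i+1)!}.
$$
\end{theorem}

\section{Height Functions}

The model in this section is an unrolled form of the dominance order used
in~\cite{AFR}, and Proposition~\ref{p.anti} is implicit in the computation
of the diameter there. Proofs are included for completeness.

\subsection{Ascending Walks}

\begin{defn}
A {\em height function} is a vector $h=(h_0,\dots,h_{m-1})\in\bbz^m$ with
$|h_i-h_{i-1}|=1$ for all $i$. A {\em move} passes from one height function
to another by raising or lowering a single coordinate by $2$. A walk is
{\em ascending} if all its moves are raises. Let $f(h,k)$ be the number of
ascending walks from $h$ to $k$, and let
$$
\vol(h,k):=f(h,k)/\ell!, \qquad \ell=\tfrac12\textstyle\sum_i (k_i-h_i),
$$
with $\vol(h,k):=0$ if there is no such walk.
\end{defn}

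Inequalities, congruences and addition of constants are understood
coordinatewise. Write $h^*:=(h_{m-1},\dots,h_0)$.

\begin{observation}\label{o.sym}
For every $c\in\bbz$,
$$
f(h,k)=f(h+c,k+c)=f(h^*,k^*)=f(-k,-h).
$$
\end{observation}

\begin{lemma}\label{l.dist}
If $h\equiv k \pmod 2$ then the least number of moves from $h$ to $k$ is
$\frac12\sum_i|k_i-h_i|$. If also $h\le k$ then $f(h,k)>0$.
\end{lemma}

\begin{proof}
It suffices to find, for $h\ne k$, a move which brings $h$ closer to $k$.
By symmetry assume that $h_i<k_i$ for some $i$, and choose such an $i$ with
$h_i$ minimal. If $j=i\pm1$ had $h_j=h_i-1$ then $k_j\ge k_i-1>h_j$,
contradicting the choice. Thus coordinate $i$ may be raised.
\end{proof}

If $h\equiv k\pmod 2$ then consecutive entries of $(k-h)/2$ differ by at
most $1$. This gives

\begin{observation}\label{o.lip}
Let $h\equiv k \pmod 2$ and $q=(k-h)/2$. Then
$\sum_i|q_i-q_j|\le\binom m2$ for every $j$. In particular, every entry of
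$q$ is within $(m-1)/2$ of the average entry.
\end{observation}

\subsection{A Covering of the Flip Graph}\ \\

A {\em cell} is a pair of integers $(i,y)$ with $0\le i<m$ and
$y\equiv i\pmod 2$. It {\em represents} the diagonal $[a,b]$, read modulo
$n$, where
$$
b-a=i+2,\qquad a+b=y .
$$
A height function $h$ is {\em normal} if all the pairs $(i,h_i)$ are cells.
It is then a {\em lift} of the triangulation whose chord labeled $i$ is
represented by $(i,h_i)$.

\begin{lemma}\label{l.cover}
The lifts of each $T\in CTFT(n)$ form one class $h+2n\bbz$, and the edges
of $\Gamma_n$ at $T$ correspond bijectively to the moves from $h$.
Furthermore, $h^R:=h^*+n$ is a lift of $T^R$; $h+2$ is a lift of $T$ rotated
by one step; and $-h$ is a lift of $T$ reflected by $j\mapsto -j$.
\end{lemma}

\begin{proof}
Chord $0$ has the form $[a,a+2]$, for a unique $a$ modulo $n$. If chord
$i-1$ is $[a,b]$, with $b-a=i+1$, then chord $i$ is $[a-1,b]$ or $[a,b+1]$,
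and these choices are free. This proves the first statement.

If $i\in\{0,m-1\}$, or if $h_{i-1}=h_{i+1}$, then the other coordinates
allow two values of $h_i$. These values represent the two diagonals of the
quadrangle around chord $i$. In the remaining case no move changes $h_i$.
Chords $i-1,i,i+1$ then have a common vertex, and flipping chord $i$ creates
a triangle bounded by three chords.

Finally, reversing the coloring rewrites each chord $[a,b]$ as $[b,a+n]$.
Rotation and reflection send it to $[a+1,b+1]$ and $[-b,-a]$, respectively.
\end{proof}

\begin{proposition}\label{p.anti}
Let $h$ be a lift of $T$. Then $S$ is an antipode of $T$ if and only if it
has a lift $k$ with $\sum_i(k_i-h_i)=2N$. In this case $h<k<h+2n$. The
geodesics from $T$ to $S$ are the images of the ascending walks from $h$ to
$k$ and of the descending walks from $h$ to $k-2n$, so that
$$
g(T,S)=f(h,k)+f(k-2n,h).
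$$
\end{proposition}

\begin{proof}
Let $k$ be a lift of $S$ and $q=(k-h)/2$. By Lemmas~\ref{l.dist}
and~\ref{l.cover},
\begin{equation}\label{e.dist}
\dist(T,S)=\min_{j\in\bbz}\sum_i|q_i+jn| .
\end{equation}
If $n$ divides some $q_i$ then, by Observation~\ref{o.lip}, this is at most
$\binom m2<N$. Otherwise choose $k$ so that $0<q<n$. The minimum is then
attained only for $j\in\{0,-1\}$, and equals
$\min\{\sum q_i,\,2N-\sum q_i\}$. This is $N$ exactly when $\sum q_i=N$.
Conversely, $\sum q_i=N$ forces $2\le q\le n-2$ by
Observation~\ref{o.lip}. The description of the geodesics follows from
Lemma~\ref{l.dist}.
\end{proof}

By Observation~\ref{o.sym} it follows that
\begin{equation}\label{e.twice}
g(T,T^R)=2f(h,h^*+n),\qquad g(T,T^H)=2f(h,h+n).
\end{equation}

\section{Stanley's Conjecture and the Number of Geodesics}

The first result describes the diagonals flipped between arbitrary
antipodes.

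\begin{theorem}\label{t.defect}
Let $T,S$ be antipodes in $\Gamma_n$ and let $\delta:=\frac12\dist(S,T^R)$.
In every geodesic from $T$ to $S$, exactly $\delta$ diagonals are never
flipped, exactly $\delta$ are flipped twice, and all the others are flipped
once.
\end{theorem}

\begin{corollary}\label{c.stanley}
A geodesic between antipodes $T$ and $S$ flips all the diagonals if and
only if $S=T^R$. For every $n\ge 6$ there are antipodes with $S\ne T^R$.
\end{corollary}

The main result concerns the number of these geodesics. Let $\Pi(T)$ be the
set of pairs of distinct labels $\{i,j\}$ such that chords $i$ and $j$ of
$T$ are parallel.

\begin{theorem}\label{t.mono}
Let $T,U\in CTFT(n)$. If $\Pi(T)\subseteq\Pi(U)$ then
$$
g(T,T^R)\le g(U,U^R),
$$
with equality if and only if $U$ is the image of $T$ under a symmetry of
$P_n$. For even $n$ the same holds with $H$ in place of $R$.
\end{theorem}

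All zigzags $Z$ are equivalent under the symmetries of $P_n$. Denote
$z_n:=g(Z,Z^R)$.

\begin{corollary}\label{c.extreme}
For every $T\in CTFT(n)$,
$$
d_n\le g(T,T^R)\le z_n .
$$
Equality holds on the left exactly for stars, and on the right exactly for
zigzags.
\end{corollary}

Furthermore, call $\lfloor (n-4)/2\rfloor$ and $\lceil (n-4)/2\rceil$ the
{\em middle labels}.

\begin{theorem}\label{t.middle}
Let $S$ be an antipode of $T$. If $S$ and $T^R$ have the same chord at each
middle label, then $g(T,S)\ge d_n$.
\end{theorem}

For even $n$ the middle chord is a diameter of $P_n$, so this includes
$S=T^H$. Thus $d_n$ is the minimum over both families of antipodes
exhibited in~\cite{AFR}.

\section{Proof of Theorem~\ref{t.defect}}

Let $h,k$ be as in Proposition~\ref{p.anti}. The reflection $j\mapsto-j$ is
an automorphism of $\Gamma_n$ which commutes with $R$ and exchanges
ascending and descending walks. It therefore suffices to consider an
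ascending walk from $h$ to $k$.

For normal height functions $u,v$ let $[u,v)$ be the set of cells $(i,y)$
with $u_i\le y<v_i$. Raising coordinate $i$ from $y$ to $y+2$ flips the
diagonal represented by $(i,y)$. Hence the flipped diagonals, with
multiplicities, are represented by the cells of $E:=[h,k)$.

Two cells represent the same diagonal if and only if they are in the same
orbit of the bijection $(a,b)\mapsto(b,a+n)$, namely of
$$
\gamma(i,y):=(m-1-i,\;y+n).
$$
Note that $\gamma[u,v)=[u^R,v^R)$ and $u<u^R<(u^R)^R=u+2n$. Thus the images
of $F:=[h,h^R)$ under the powers of $\gamma$ partition the cells, and $F$
represents each diagonal once. Since $h<k<h+2n$,
$$
F^-:=F\setminus E=[k,h^R)\qquad\text{and}\qquad
F^+:=E\setminus F=[h^R,k)\subseteq\gamma F .
$$
The set $\gamma F^-=[k^R,h+2n)$ is disjoint from $F^+$, because $k<k^R$.
One concludes that the diagonal represented by $x\in F$ is never flipped if
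$x\in F^-$, is flipped twice if $\gamma x\in F^+$, and is flipped once
otherwise.

It remains to count. The vector $p=(k-h^R)/2$ has sum zero, so
$|F^+|=|F^-|=\frac12\sum|p_i|$. By Observation~\ref{o.lip}, $|p_i|<n/2$ for
all $i$. Hence $\sum|p_i|=\dist(S,T^R)$ by~\eqref{e.dist}.
\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{c.stanley}.}
The first statement is the case $\delta=0$. For the second, let $h$ be a
lift of $T_0$. Then $h^R$ is decreasing. For $m\ge3$ one may lower its first
coordinate and then raise its last one. By Proposition~\ref{p.anti}, the
result is a lift of another antipode of $T_0$.
\qed

\begin{example}\rm
Let $n$ be even, $T=T_0$ and $S=T_0^H$. Then $p_i=i-(n-4)/2$, so
$\delta=(n-2)(n-4)/8$ and about a quarter of the diagonals are missed. For
$n=8$, one geodesic flips in turn all the diagonals at the vertices
$0,1,2,3$. It flips $[0,2],[0,3],[1,3]$ twice and misses
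$[4,6],[4,7],[5,7]$. The diagonal $[5,7]$ belongs to no triangulation on
this geodesic.
\end{example}

\section{Proof of Theorem~\ref{t.mono}}

\subsection{Foldings}

\begin{defn}
A {\em folding} is a map $\phi:\bbz\to\bbz$ with $|\phi(x+1)-\phi(x)|=1$
for all $x$. It is applied to vectors and functions value by value.
\end{defn}

Let $D$ be an integer function on the vertices of a rectangular grid graph,
and let $B$ be a nonempty set of vertices. Denote by $\nu_B(D)$ the number
of integer functions $D'$ which agree with $D$ on $B$ and satisfy
$|D'(x)-D'(y)|=|D(x)-D(y)|$ for every edge $\{x,y\}$.

\begin{lemma}\label{l.grid}
Assume that $D$ changes by at most $1$ along every edge, and is constant on
at least one side of every unit square. Assume that $B$ is a union of two
connected sets, possibly equal. Then, for every folding $\phi$,
$$
\nu_B(D)\le\nu_B(\phi D).
$$
\end{lemma}

\begin{proof}
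Mark the edges along which $D$ changes; $\phi D$ gives the same marking.
Each unit square has an even number of marked sides, hence $0$ or $2$.
Call the components left after deleting the marked edges {\em plateaus}.
Since $D$ is constant on plateaus, each marked edge joins two distinct
plateaus. Let $G$ be the resulting connected simple graph on the plateaus.

We claim that $G$ is a tree. Fix an edge $\{X,Y\}$ of $G$. Give weight $1$
to the steps in the grid from $X$ to $Y$, weight $-1$ to their reverses, and
weight $0$ to all other steps. The boundary of a unit square either stays in
one plateau, or passes once to a second plateau and once back. Its weight is
therefore zero. The unit squares generate the cycles of the grid, so every
closed walk has weight zero. A cycle of $G$ through $\{X,Y\}$ would lift to
a closed walk of weight $\pm1$. This proves the claim.

The functions counted by $\nu_B$ are the integer labelings of $G$ in which
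adjacent labels differ by exactly $1$, with prescribed values on the image
of $B$. This image is a union of two subtrees $G_1,G_2$. If they meet then
their union is a subtree. Both sides of the inequality are then $2^s$,
where $s$ is the number of vertices outside it.

Otherwise there is a unique shortest path from $G_1$ to $G_2$, say of length
$\ell$, with ends $X_1$ and $X_2$. Let $s$ be the number of vertices outside
$G_1$, $G_2$ and this path. Then
$$
\nu_B(D)=2^s\binom{\ell}{(\ell+\Delta)/2},
\qquad \Delta:=|D(X_1)-D(X_2)| .
$$
Replacing $D$ by $\phi D$ preserves $s$, $\ell$ and the parity of $\Delta$,
and does not increase $\Delta$. Hence it does not decrease the binomial
coefficient.
\end{proof}

\subsection{Double Walks}\label{s.double}\ \\

Let $a,b,u,v\in\bbz^m$ be such that $a\pm u$ and $b\pm v$ are height
functions. For $a,u$ this means that
$$
|a_i-a_{i-1}|+|u_i-u_{i-1}|=1\qquad(0<i<m),
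$$
a condition which is preserved when $u$ is folded.

A {\em double walk} is a shuffle of an ascending walk from $a+u$ to $b+v$
with an ascending walk from $a-u$ to $b-v$. Its length is
$M=\sum(b_i-a_i)$. Its {\em word} $w=(w_1,\dots,w_M)$ lists the raised
coordinates, without recording in which of the two walks they are raised.
For fixed $a$ and $b$, let $c_w(u,v)$ be the number of double walks with
word $w$. For $M\ge0$, counting shuffles gives
\begin{equation}\label{e.shuffle}
\sum_w c_w(u,v)=M!\,\vol(a+u,b+v)\,\vol(a-u,b-v).
\end{equation}

\begin{proposition}\label{p.fold}
For every folding $\phi$ and word $w$, $c_w(u,v)\le c_w(\phi u,\phi v)$.
Consequently,
$$
\vol(a+u,b+v)\vol(a-u,b-v)\le
\vol(a+\phi u,b+\phi v)\vol(a-\phi u,b-\phi v).
$$
\end{proposition}

\begin{proof}
Assume that $c_w(u,v)>0$. Write the two height functions after $t$ steps of
a double walk as $A^t+D^t$ and $A^t-D^t$. Then
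$A^t_i=a_i+\#\{s\le t: w_s=i\}$ depends only on $w$. The double walks with
word $w$ correspond bijectively to the integer arrays $(D_i^t)$ with
$D^0=u$, $D^M=v$ and
\begin{equation}\label{e.array}
|D^t_i-D^t_{i-1}|=1-|A^t_i-A^t_{i-1}|,\qquad
|D^t_i-D^{t-1}_i|=\begin{cases}1,&\text{if } w_t=i;\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Let $D$ be one such array, viewed on the grid
$\{0,\dots,m-1\}\times\{0,\dots,M\}$, and let $B$ consist of the rows $t=0$
and $t=M$. Then $c_w(u,v)=\nu_B(D)$ and $c_w(\phi u,\phi v)=\nu_B(\phi D)$.
Each step changes only one coordinate, so every unit square has a side on
which $D$ is constant. Lemma~\ref{l.grid} and~\eqref{e.shuffle} complete the
proof.
\end{proof}

The choice $\phi(x)=|x|$ gives a form of the cell transfer
inequality~\cite{LP1}. Here $\vee$ and $\wedge$ are the coordinatewise
maximum and minimum.

\begin{corollary}\label{c.transfer}
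For normal height functions $h,h',k,k'$,
$$
\vol(h,k)\vol(h',k')\le\vol(h\wedge h',k\wedge k')\vol(h\vee h',k\vee k').
$$
\end{corollary}

\subsection{Strict Monotonicity}\ \\

Fix one of the following two settings:
\begin{itemize}
\item[(R)] $\bar h:=h^*$, and $r\ge m+1$ is an integer with
$r\equiv m+1\pmod 2$;
\item[(H)] $\bar h:=h$, and $r\ge2$ is an even integer.
\end{itemize}
In both settings, every height function $h$ satisfies
\begin{equation}\label{e.room}
\bar h+r\equiv h\pmod 2\qquad\text{and}\qquad \bar h+r\ge h+2 .
\end{equation}

\begin{proposition}\label{p.strict}
Let $h,k$ be height functions such that $h_i=h_j$ implies $k_i=k_j$. Then
$$
f(h,\bar h+r)\le f(k,\bar k+r),
$$
with equality if and only if $k=\pm h+c$ for a constant $c$.
\end{proposition}

\begin{proof}
The values of $h$ form an interval $I$, on which $\phi(h_i):=k_i$ is well
defined. Any two consecutive elements of $I$ occur as adjacent coordinates
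of $h$. Hence $\phi$ extends to a folding, with $\phi h=k$ and
$\phi\bar h=\bar k$.

Take $a=0$, $b=(r,\dots,r)$, $u=h$ and $v=\bar h$ in
Subsection~\ref{s.double}. Both walks have length $M/2$, and by
Observation~\ref{o.sym}
$$
f(-h,r-\bar h)=f(\bar h-r,h)=f(h,\bar h+r).
$$
Thus $\sum_w c_w(h,\bar h)=\binom{M}{M/2}f(h,\bar h+r)^2$, and similarly for
$k$. The inequality follows from Proposition~\ref{p.fold}. The same
symmetries give equality when $k=\pm h+c$.

Assume now that $k$ is not of this form. Then $\phi$ is not monotone on $I$,
so $\phi(x-1)=\phi(x+1)$ for some $x$ with $x\pm1\in I$. A shortest segment
of $h$ joining the values $x-1$ and $x+1$ has exactly three entries. Hence
there is an index $0<i<m-1$ with
$$
h_{i-1}\ne h_{i+1}\qquad\text{and}\qquad k_{i-1}=k_{i+1}.
$$
Neither $h$ nor $-h$ can be raised at $i$, so $c_w(h,\bar h)=0$ whenever
$w_1=i$. On the other hand, one of $k$ and $-k$ can be raised at $i$. By
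\eqref{e.room} and Lemma~\ref{l.dist}, this move can be completed to a double
walk. Thus $c_w(k,\bar k)>0$ for some $w$ with $w_1=i$. Since the comparison
in Proposition~\ref{p.fold} holds word by word, the inequality is strict.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t.mono}.}
Let $h,k$ be lifts of $T,U$. Diagonals $[a,b]$ and $[a',b']$ of $P_n$ are
parallel if and only if $a+b\equiv a'+b'\pmod n$. Since $|h_i-h_j|<n$,
$$
\{i,j\}\in\Pi(T)\iff h_i=h_j .
$$
Apply Proposition~\ref{p.strict} with $r=n$, together with~\eqref{e.twice}.
In the equality case $c$ is even, because $h$ and $k$ are normal. By
Lemma~\ref{l.cover}, this case is exactly that of a symmetry of $P_n$.
\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{c.extreme}.}
The lifts of stars are the monotone normal height functions, for which $\Pi$
is empty. The lifts of zigzags are those with only two values, for which
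$\Pi$ consists of all pairs of labels of equal parity. Every $\Pi(T)$ lies
between these two sets, and each of the two classes is one orbit of the
symmetries of $P_n$.
\qed

\section{Proof of Theorem~\ref{t.middle}}

Here the pair $(T,S)$ need not be a folding of $(T_0,T_0^R)$. We cut the
walks along the middle coordinates and fold each half separately.

\subsection{Timed Walks}\ \\

A {\em timed walk} is an ascending walk together with times
$0<t_1<\dots<t_\ell<1$ for its moves. Encode it by listing, for each
coordinate, the times at which this coordinate is raised. The timed walks
from $h$ to $k$ then form a set of volume $\vol(h,k)$. Up to measure zero,
this set is defined by the requirement that adjacent coordinates differ by
$1$ at all times.

Let $c:=(m-1)/2$, and let $\epsilon:=0$ for even $n$ and $\epsilon:=1/2$ for
odd $n$. The middle labels are $c\pm\epsilon$. In this section height
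functions and foldings may take values in $\bbz+\epsilon$; this is only a
translation.

Let $h,k$ be as in Proposition~\ref{p.anti}. At a middle label $i$, the
assumption gives $k_i\equiv h^R_i\pmod n$. By Observation~\ref{o.lip},
$|k_i-h_i^R|<n$, so $k_i=h^R_i$. Put
$$
\eta:=(h_{c-\epsilon}+h_{c+\epsilon})/2,\qquad u:=h-\eta,\qquad v:=k-n-\eta .
$$
Then $v=-u$ at the middle labels. By Proposition~\ref{p.anti} and
Observation~\ref{o.sym},
$$
g(T,S)/N!=\vol(u,v+n)+\vol(-u,-v+n).
$$
This is unchanged when $u$ and $v$ are both negated, so assume that
$u_{c\pm\epsilon}=\pm\epsilon$. For $0\le j\le c-\epsilon$ define
$$
\alpha_j:=u_{c+\epsilon+j},\quad \alpha'_j:=v_{c+\epsilon+j},\quad
\beta_j:=-u_{c-\epsilon-j},\quad \beta'_j:=-v_{c-\epsilon-j}.
$$
These are shorter height functions, with $\alpha_0=\beta_0=\epsilon$ and
$\alpha'_0=\beta'_0=-\epsilon$.

In a timed walk from $u$ to $v+n$, let $x$ and $y$ be the lists of times of
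the coordinates $c+\epsilon$ and $c-\epsilon$. Their lengths are
$n/2-\epsilon$ and $n/2+\epsilon$. Let $\Omega$ be the set of pairs of
increasing lists in $(0,1)$ of these lengths, subject to $x=y$ for even $n$,
and to $y_1<x_1<y_2<x_2<\cdots$ for odd $n$. It carries Lebesgue measure in
$x$ in the first case, and in $(x,y)$ in the second.

Let $L_x(\alpha,\alpha')$ be the volume, in the remaining times, of the timed
walks from $\alpha$ to $\alpha'+n$ whose coordinate $0$ is raised at the times
$x$. Given $(x,y)$, the two halves of a timed walk may be chosen
independently. For walks from $-u$ to $-v+n$ the two middle coordinates
exchange roles. Therefore
\begin{equation}\label{e.halves}
\frac{g(T,S)}{N!}=\int_\Omega
\Big(L_x(\alpha,\alpha')L_y(-\beta,-\beta')
+L_x(\beta,\beta')L_y(-\alpha,-\alpha')\Big).
\end{equation}

\subsection{Folding a Half}\ \\

Let $\sigma_j:=\epsilon+j$ for $0\le j\le c-\epsilon$.

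\begin{claim}\label{cl.half}
For every $(x,y)\in\Omega$,
$$
L_x(\alpha,\alpha')L_y(-\alpha,-\alpha')\ge
L_x(\sigma,-\sigma)L_y(-\sigma,\sigma).
$$
The same holds with $\beta,\beta'$ in place of $\alpha,\alpha'$.
\end{claim}

\begin{proof}
Merge the two timed walks on the left-hand side in order of time, ignoring
ties of measure zero, and let $w$ be the resulting word. For even $n$, the
two simultaneous raises of coordinate $0$ count as one step. The volume
$\kappa(w)$ of the choices of times compatible with $w$ depends only on
$w,x,y$.

Write the two walks as $A^t\pm D^t$. As before, $A$ is determined by $w$. The
pairs of walks with word $w$ correspond to the arrays $D$ with $D^0=\alpha$
and last row $\alpha'$ which satisfy~\eqref{e.array}, except that the second
condition there, for $i=0$, is replaced by prescribed values on the column
$i=0$. This column is identically $0$ for even $n$. For odd $n$ it starts at
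$\epsilon$ and changes sign at each letter $0$. Let $c'_w(\alpha,\alpha')$ be
the number of such arrays. The two sides of the claim are
$$
\sum_w\kappa(w)\,c'_w(\alpha,\alpha')\qquad\text{and}\qquad
\sum_w\kappa(w)\,c'_w(\sigma,-\sigma).
$$

Since $\alpha_0=\epsilon$ and $\alpha'_0=-\epsilon$, there is a folding with
$\phi(\sigma_j)=\alpha_j$ and $\phi(-\sigma_j)=\alpha'_j$ for all $j$. It
fixes $\pm\epsilon$, and hence the prescribed column. Apply
Lemma~\ref{l.grid}, with $B$ the union of this column and the first and last
rows. This gives $c'_w(\sigma,-\sigma)\le c'_w(\alpha,\alpha')$ for every
$w$. The same argument applies to $\beta,\beta'$.
\end{proof}

By~\eqref{e.halves}, the inequality of arithmetic and geometric means and
Claim~\ref{cl.half},
$$
\frac{g(T,S)}{N!}\ge 2\int_\Omega L_x(\sigma,-\sigma)L_y(-\sigma,\sigma).
$$
For the pair $(T_0,T_0^R)$ one has $\alpha=\beta=\sigma$ and
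$\alpha'=\beta'=-\sigma$. Hence, by~\eqref{e.halves}, the right-hand side is
$d_n/N!$.
\qed

\section{Geodesics and Strict Partitions}

\subsection{Counting the Geodesics}\ \\

Identify a strict partition $\lambda$ having all parts less than $m$ with a
subset of $\{1,\dots,m-1\}$, and let $\lambda^c$ be the complementary subset.
For $T$ with lift $h$ let
$$
\lambda(T)=\lambda(h):=\{i:\ h_i<h_{i-1}\}.
$$
Raising coordinate $0$ creates a part $1$. Raising coordinate $0<i<m-1$
replaces a part $i$ by $i+1$. Raising coordinate $m-1$ deletes the part
$m-1$. Each of these is possible exactly when the part to be changed is
present and the part to be created is absent. Let $K$ be the adjacency matrix
of the resulting directed graph on $2^{m-1}$ partitions.

A height function is determined by its partition and the sum of its
coordinates. Thus, by Proposition~\ref{p.anti}, antipodes $T,S$ with
$\lambda=\lambda(T)$ and $\mu=\lambda(S)$ satisfy
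\begin{equation}\label{e.K}
g(T,S)=(K^N)_{\lambda\mu}+(K^N)_{\mu\lambda}.
\end{equation}
This directed graph is the state graph of the open totally asymmetric
exclusion process. Its walks were related to tableaux of shifted strips by
Dal Zovo~\cite{DZ}, and strips of small width were enumerated by
Sun~\cite{Sun}.

\medskip

Recall the polynomials of Pragacz and Ratajski; see~\cite[\S2.5]{Ch}. Let
$e_r$ be the elementary symmetric polynomials in $x=(x_1,\dots,x_m)$, and put
$$
\tQ_{a,b}:=e_ae_b+2\sum_{j=1}^b(-1)^je_{a+j}e_{b-j}\qquad(a>b\ge0).
$$
For a strict partition $\lambda$ with $\ell$ parts let
$\tP_\lambda:=2^{-\ell}\operatorname{Pf}(\tQ_{\lambda_i,\lambda_j})_{i<j}$,
where a zero part is appended if $\ell$ is odd. Three known facts are used.
\begin{itemize}
\item[(F1)] \cite[III.8]{Mac} Replace each $e_r$ by $q_r$, where
$\sum q_rz^r=\exp(2\sum_{k\text{ odd}}p_kz^k/k)$ and the $p_k$ are the power
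sums. Then $\tP_\lambda$ becomes the Schur $P$-function $P_\lambda$. One has
$P_1P_\lambda=\sum P_\mu$, summed over the strict partitions $\mu$ obtained
by adding a box to $\lambda$.
\item[(F2)] \cite[\S2.5]{Ch} If all the parts of $\lambda$ are less than $m$
then $\tP_{(m,\lambda)}=\frac12e_m\tP_\lambda$.
\item[(F3)] (The vanishing property~\cite{LaP}.) The sum
$\sum_{\lambda\subseteq\{1,\dots,m-1\}}\tP_\lambda(x)\tP_{\lambda^c}(y)$
equals $\prod_{i<j}(x_i+x_j)$ if $y=x$. It is zero if $y$ is obtained from
$x$ by changing a positive even number of signs.
\end{itemize}

Let $X$ be the set of the $2^{m-1}$ vectors $x$ with
$$
x_j=\pm\,2^{1/m}\exp\Big(\frac{(2j-m-1)\pi\sqrt{-1}}{2m}\Big)
\qquad(1\le j\le m),
$$
where the number of minus signs is even.

\begin{theorem}\label{t.formula}
For any antipodes $T,S$ in $\Gamma_n$, with $\lambda=\lambda(T)$ and
$\mu=\lambda(S)$,
$$
g(T,S)=\sum_{x\in X}\Big(\frac{x_1+\dots+x_m}{2}\Big)^{N}\,
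\frac{\tP_\lambda(x)\tP_{\mu^c}(x)+\tP_\mu(x)\tP_{\lambda^c}(x)}
{\prod_{i<j}(x_i+x_j)} .
$$
\end{theorem}

\begin{proof}
Let $x\in X$. Then $e_m(x)=2$, and $x_1^2,\dots,x_m^2$ are the $m$ distinct
$m$-th roots of a nonzero number. In particular, the denominator is nonzero,
and $\sum_jx_j^k=0$ for even $k$ with $0<k<2m$. It follows that
$$
\sum_r e_r(x)z^r\equiv
\exp\Big(\sum_{k\text{ odd}}\frac{z^k}{k}\sum_jx_j^k\Big)\pmod{z^{2m}} .
$$
Thus the specialization $p_k\mapsto\frac12\sum_jx_j^k$ ($k$ odd) sends $q_r$
to $e_r(x)$ for all $r<2m$. It therefore sends $P_\nu$ to $\tP_\nu(x)$ for
every strict partition $\nu$ with parts at most $m$. By (F2), deleting a part
$m$ does not change $\tP_\nu(x)$. The rule in (F1) now reads
\begin{equation}\label{e.eigen}
\sum_\nu K_{\rho\nu}\tP_\nu(x)=\tfrac12e_1(x)\,\tP_\rho(x)
\qquad(\rho\subseteq\{1,\dots,m-1\}).
\end{equation}
By (F3), the square matrix $(\tP_\nu(x))_{\nu,x}$ has inverse
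$\big(\tP_{\nu^c}(x)/\prod_{i<j}(x_i+x_j)\big)_{x,\nu}$. This diagonalizes
$K$, and~\eqref{e.K} completes the proof.
\end{proof}

\begin{example}\rm
For $n=6$ the values of $g(T,T^R)$ are $8$ for stars and $16$ for zigzags.
For $n=7$ they are $140$, $478$ and $816$, according as $T$ has zero, one or
two pairs of parallel chords.
\end{example}

\subsection{The Size of the Maximum}

\begin{theorem}\label{t.growth}
Let $\theta:=2^{1/m}\big/\big(2\sin\frac{\pi}{2m}\big)$. Then
$$
2^{5-n}\,\theta^N\le z_n\le 2\,\theta^N .
$$
Consequently, as $n\to\infty$, the two extremes in Corollary~\ref{c.extreme}
satisfy
$$
d_n^{1/N}\sim\frac{\sqrt e}{8}\,n\qquad\text{and}\qquad
z_n^{1/N}\sim\frac{n}{\pi}.
$$
\end{theorem}

\begin{proof}
By the previous proof, the eigenvalues of $K$ are $e_1(x)/2$ for $x\in X$.
The $2m$ numbers $\pm x_j$ are equally spaced on a circle. The projection of
a sum of some of them on a given direction is maximized by taking $m$
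consecutive ones. Such a sum has modulus $2\theta$, and it occurs when all the
signs are positive. Hence $K$ has spectral radius $\theta$.

Let $C$ be the set of normal height functions with a given coordinate sum,
so that $|C|\le2^{m-1}$. Consider the matrix $W_C:=(f(h,k^R))_{h,k\in C}$.
The bijection $k\mapsto k^R$ preserves ascending walks and adds $2N$ to the
coordinate sum. The sum of row $h$ in $W_C^j$ is therefore the number of
ascending walks of length $jN$ from $h$, which is the sum of row $\lambda(h)$
in $K^{jN}$. It follows that the largest spectral radius among the matrices
$W_C$ is $\theta^N$. A diagonal entry of a nonnegative matrix is at most its
spectral radius, so~\eqref{e.twice} gives the upper bound.

For the lower bound, let $h^1,\dots,h^j\in C$ and $h^{j+1}:=h^1$. Consider
the $j$ pairs $(h^s,h^{s+1})$. Since $R$ commutes with $\wedge$ and $\vee$,
Corollary~\ref{c.transfer} shows that the product of $\vol(h,k^R)$ over these
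pairs $(h,k)$ does not decrease when two pairs are replaced by their minimum
and maximum. Performing such replacements in the order of bubble sort sorts
all the coordinates simultaneously. In each coordinate, the first and the
second members of the pairs have the same multiset of values. The sorted
pairs thus have the form $(k^s,k^s)$. By Corollary~\ref{c.extreme},
$$
\prod_{s=1}^j\frac{f(h^s,(h^{s+1})^R)}{N!}\le
\prod_{s=1}^j\vol(k^s,(k^s)^R)\le\Big(\frac{z_n}{2\,N!}\Big)^j .
$$
Hence $\operatorname{tr}W_C^j\le(2^{m-2}z_n)^j$. The spectral radius of
$W_C$ is $\limsup_j(\operatorname{tr}W_C^j)^{1/j}$, so
$\theta^N\le2^{n-5}z_n$.

Finally, $\theta\sim n/\pi$. By Stirling's formula,
$$
\frac{\log N!}{N}=2\log n-\log2-1+o(1),\qquad
\frac1N\sum_{i=0}^{n-7}\log\frac{i!}{(2i+1)!}=-\log n+\frac32-2\log2+o(1).
$$
The other factors in Theorem~\ref{t.dn} contribute $o(1)$ to
$\frac1N\log d_n$.
\end{proof}

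\begin{remark}\rm
Theorems~\ref{t.defect} and~\ref{t.formula} apply to all antipodes, whereas
the sharp bounds have been proved only for the pairs specified in
Corollary~\ref{c.extreme} and Theorem~\ref{t.middle}. We do not know whether
$d_n\le g(T,S)\le z_n$ for all antipodes $T,S$.
\end{remark}

\subsection{Longest Chains in Cambrian Lattices}\ \\

Proposition~\ref{p.strict} was used above with $r=n$. The value $r=m+1$ has
the following consequence. Let $s_0,\dots,s_{m-1}$ be the adjacent
transpositions in $S_{m+1}$, in their natural order. A Coxeter element $c$
determines, up to an additive constant, a height function $h$ with
$h_{i-1}<h_i$ if and only if $s_{i-1}$ precedes $s_i$ in $c$. It is
{\em linear} if $h$ is monotone, in which case its Cambrian lattice is the
Tamari lattice. It is {\em bipartite} if $h$ has only two values.

\begin{corollary}\label{c.cambrian}
Among the Coxeter elements $c$ of $S_{m+1}$, the number of longest chains in
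the $c$-Cambrian lattice is minimal exactly when $c$ is linear, and maximal
exactly when $c$ is bipartite.
\end{corollary}

\begin{proof}
The longest chains are equinumerous with the words in the commutation class
of the $c$-sorting word $Q$ of the longest
permutation~\cite[Lemma 2.25]{BCGP}. The word $Q$ begins with $c$ and has
length $m(m+1)/2$. Let $Q^*$ be obtained from $Q$ by
$s_i\mapsto s_{m-1-i}$. By the strong intervening neighbors
property~\cite[Theorem 2.7]{CLS}, the letters $s_{i-1}$ and $s_i$ alternate in
the concatenation $QQ^*$, for every $i$.

Read $s_i$ as a raise of coordinate $i$. Alternation in $Q$ means that $Q$ is
an ascending walk from $h$. Alternation in $QQ^*$ means that its endpoint is
$h^*$ plus a constant, and the length of $Q$ shows that this constant is
$m+1$. The ascending walks with these ends are the words which have the same
restriction as $Q$ to each pair $\{s_{i-1},s_i\}$, that is, the words in the
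commutation class of $Q$. The number of longest chains is thus
$f(h,h^*+m+1)$, and Proposition~\ref{p.strict} applies as in the proof of
Corollary~\ref{c.extreme}.
\end{proof}

\end{document}
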